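\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathrm H}
\newcommand{\rk}{\operatorname{rk}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propose}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Small ACM bundles on general hypersurfaces]
{Small arithmetically Cohen-Macaulay bundles on general hypersurfaces
of fixed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J60, 14J70, 13C14, 13A35}
\keywords{Arithmetically Cohen-Macaulay bundles, matrix factorizations,
Frobenius}

\begin{abstract}
In characteristic two, a general hypersurface of fixed degree $d\geq 2$
in $\PP^n$ carries a non-split arithmetically Cohen-Macaulay bundle of
rank $O(c_d^{\,n})$ with $c_d<2$. For $d\geq 3$ this is exponentially
smaller than the ranks $2^{n-o(n)}$ obtained from linear subspaces.
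\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X\subset\PP^n$ is a smooth hypersurface of degree $d\geq 2$
with equation $f$, and $n\geq 4$. A vector bundle on $X$ is
\emph{arithmetically Cohen-Macaulay} (ACM) if none of its twists has
intermediate cohomology, and \emph{split} if it is a sum of line bundles.
How small can the rank of a non-split ACM bundle be when $X$ is general?

Mohan Kumar, Rao and Ravindra \cite{MRR} ruled out rank two for $n=5$
and $d\geq3$ in characteristic zero. Buchweitz, Greuel and Schreyer
\cite{BGS} conjectured that the rank is at least
$2^{\lfloor (n-2)/2\rfloor}$ on every smooth $X$. Ravindra and Tripathi
\cite{RT} conjectured twice this bound for general $X$ of large degree.
Erman \cite{Erman} and Dhillon, Ramanathan and Visscher \cite{DRV} have
established special cases.

On a general hypersurface the standard examples are far larger than
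these bounds. An expression $f=\sum_{i=1}^s a_ib_i$ produces a bundle of
rank $2^{s-2}$ \cite{BGS}, so a linear space $\PP^\ell\subset X$ produces
one of rank $2^{n-\ell-2}$. A general $X$ contains a $\PP^\ell$ only if
$(\ell+1)(n-\ell)\geq\binom{\ell+d}{d}$, and for $d\geq 3$ this forces
$\ell=O(\sqrt n)$. The resulting rank is $2^{n-o(n)}$, roughly the square
of the conjectured bounds. In characteristic zero it is known that a
general $f$ has no shorter expression \cite{BBOV}. One might therefore
expect $2^{n-o(n)}$ to be the answer in each fixed degree $d\geq 3$. We
show that in characteristic two it is the answer in no degree.

In that characteristic, let $F:Y\to X$ be the Frobenius morphism which
squares the coordinates, and let $E_X$ be what remains of
$F_*\OO_Y\oplus F_*\OO_Y(1)$ after all line bundle summands are removed.
It is an ACM bundle. Put
$$\lambda_d=2\cos\frac{\pi}{2d},\qquad
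\chi(N,d)=\sum_{t=0}^{d-1}\Bigl|\sum_{j\geq 0}(-1)^j\binom{N}{t+jd}\Bigr| .$$

\begin{thm}\label{main}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $d\geq2$ over an
algebraically closed field of characteristic two.
\begin{enumerate}
\item We have
$\rk E_X\geq\frac12\chi(n+1,d)\geq\frac12\lambda_d^{\,n+1}$. In
particular $E_X$ is a non-split ACM bundle.
\item If $X$ is general, then
$$\rk E_X\leq 2^{\,n-\lfloor (n+1)/(24d^2)\rfloor}.$$
\item
\begin{enumerate}
\item If $X$ is general and $d$ is a power of two, then
$$\rk E_X=\tfrac12\chi(n+1,d)\leq\tfrac12\sqrt d\,\lambda_d^{\,n+1}.$$
\item If $X$ is a general cubic, then $\rk E_X\leq 32\,(1.776)^{n+1}$.
\end{enumerate}
\end{enumerate}
\end{thm}

\noindent\emph{Remarks}:
\begin{enumerate}
\item The theorem falls short of the two conjectures above: it neither
proves nor contradicts them, and it says nothing in characteristic zero.
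Its content is an exponential improvement of the upper bound. I do not
know an earlier example, in any characteristic, of rank
$O((2-\epsilon)^n)$ on the general hypersurface of a fixed degree
$d\geq3$.

\item Parts (1) and (2) show that, for general $X$ and $n\gg d^2$, the
rank of $E_X$ is $2^{n-\Theta(n/d^2)}$ with absolute implied constants.
For powers of two the growth rate is exactly $\lambda_d$. It is $\sqrt2$
for quadrics, where the summands of $E_X$ are twisted spinor bundles
(see \cite{Achinger}), and $\sqrt{2+\sqrt2}$ for quartics.

\item Iyengar and Walker \cite{IW} found complexes with finite length
homology that are smaller than the Koszul complex, in every
characteristic except two. VandeBogert \cite{VdB} has shown that there
are none in characteristic two. The saving here has a different origin.

\item Several ingredients are known. The description of Frobenius direct
images by matrix factorizations is standard; see \cite{AK}. The count in
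part (1) is of the kind used for Hilbert-Kunz functions by Buchweitz and
Chen \cite{BC}. Lemma \ref{symmetric} is a consequence of a theorem of
Wilson \cite{Wilson}, and a closely related property of elementary
symmetric polynomials is studied in \cite{HMS} under the name
semi-regularity. What is added here is the construction for arbitrary
degree (Proposition \ref{alldegrees}), the one for cubics (Proposition
\ref{cubic}), and the application to the rank problem.
\end{enumerate}

Here is an outline of the proof. After adjoining square roots $y_i$ of
the coordinates, $f$ becomes the square of a form $g$. Multiplication by
$g$ is a differential on $k[y_0,\dots,y_n]/(y_0^2,\dots,y_n^2)$, and the
rank of $E_X$ is half the dimension of its homology (Proposition
\ref{rank}). This dimension is upper semicontinuous, so a single $g$ with
small homology suffices, however singular it is. The dimension is also
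multiplicative for sums of forms in disjoint sets of variables. It is
therefore enough to find a form of degree $d$ in $O(d^2)$ variables whose
homology takes up at most half of the algebra. We assemble one from
elementary symmetric polynomials, following the binary expansion of $d$.

\section{Homology computations}

From now on $k$ is an algebraically closed field of characteristic two.
Let
$$\Lambda=\Lambda_N=k[y_1,\dots,y_N]/(y_1^2,\dots,y_N^2),$$
with graded pieces $\Lambda^t$. Every form $g\in\Lambda$ of positive
degree has $g^2=0$. In particular, every invertible linear substitution
defines an automorphism of $\Lambda$. We write
$$\HH(g)=(0:g)/g\Lambda,\qquad h(g)=\dim_k\HH(g),\qquad
\eta(g)=2^{-N}h(g).$$
If $\rk g$ denotes the rank of multiplication by $g$, then
\begin{equation}\label{hrank}
h(g)=2^N-2\rk g .
\end{equation}
The number $\eta(g)$ does not change when variables not occurring in $g$
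are adjoined.

\begin{lemma}\label{rules}
Let $g,g'$ be forms of positive degree in disjoint sets of variables.
\begin{enumerate}
\item If they have the same degree, then $\eta(g+g')=\eta(g)\eta(g')$.
\item In all cases, $1-\eta(gg')=\frac12(1-\eta(g))(1-\eta(g'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite-dimensional vector space with a square-zero operator is the
direct sum of its homology, with zero operator, and a contractible part.
Tensoring a contractible space with any other gives a contractible space,
which proves (1). Multiplication by $gg'$ is the tensor product of the
two multiplication maps, so $\rk(gg')=\rk g\cdot\rk g'$. Now (2) follows
from (\ref{hrank}).
\end{proof}

\begin{lemma}\label{euler}
For every form $g\in\Lambda_N$ of degree $d\geq2$ we have
$h(g)\geq\chi(N,d)$. Equality holds if the degrees in which $\HH(g)$ is
non-zero are distinct modulo $d$. Moreover,
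\begin{equation}\label{chibound}
\lambda_d^{2N}\leq\chi(N,d)^2\leq\sum_{\zeta^d=-1}|1+\zeta|^{2N}
\leq d\,\lambda_d^{2N},
\end{equation}
where $\zeta$ runs over complex numbers.
\end{lemma}

\begin{proof}
The algebra $\Lambda$ is the direct sum, over $0\leq t<d$, of the
complexes
$$0\to\Lambda^t\stackrel{g}{\to}\Lambda^{t+d}\stackrel{g}{\to}
\Lambda^{t+2d}\to\cdots .$$
The $t$-th one has Euler characteristic
$\chi_t=\sum_j(-1)^j\binom N{t+jd}$. Its homology has dimension at least
$|\chi_t|$, with equality when it is concentrated in one place. This
gives the first two claims.

If $\zeta^d=-1$, then $\sum_t\chi_t\zeta^t=(1+\zeta)^N$. The largest
value of $|1+\zeta|$ is $\lambda_d$, which gives the first and last
inequalities of (\ref{chibound}). By orthogonality,
$d\sum_t\chi_t^2=\sum_\zeta|1+\zeta|^{2N}$, and the middle inequality
follows from Cauchy-Schwarz.
\end{proof}

We shall use the following result.

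\begin{thm}[Wilson \cite{Wilson}]\label{wilson}
Let $0\leq t\leq\min(u,N-u)$. Over a field of characteristic $p>0$, the
inclusion matrix of $t$-element subsets against $u$-element subsets of an
$N$-element set has rank
$$\sum_i\left(\binom Ni-\binom N{i-1}\right),$$
where the sum is over those $0\leq i\leq t$ for which $p$ does not divide
$\binom{u-i}{t-i}$.
\end{thm}

Let $e_d\in\Lambda_N$ denote the elementary symmetric polynomial of
degree $d$ in all $N$ variables.

\begin{lemma}\label{symmetric}
If $d\geq2$ is a power of two, then $\HH(e_d)$ vanishes in every degree
$t$ with $|2t-N|\geq d$. Hence $h(e_d)=\chi(N,d)$.
\end{lemma}

\begin{proof}
Write $d=2^a$, and suppose first that $2t+d\leq N$. In the monomial
bases, $e_d:\Lambda^t\to\Lambda^{t+d}$ is the matrix of Theorem
\ref{wilson} with $u=t+d$. By Lucas' theorem, $\binom{t-i+d}{d}$ is odd
exactly when the coefficient of $2^a$ in the binary expansion of $t-i$
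is $0$. So the rank of this map is the sum of $\binom Ni-\binom N{i-1}$
over those $i\leq t$.

In the same way, the rank of $e_d:\Lambda^{t-d}\to\Lambda^t$ is the sum
over the $i\leq t-d$ for which this coefficient in $t-d-i$ is $0$. These
are precisely the $i\leq t$ for which the coefficient in $t-i$ is $1$.
The two ranks thus add up to $\binom Nt$, and the homology vanishes in
degree $t$.

Multiplication by $e_d$ is self-adjoint for the perfect pairings
$\Lambda^t\times\Lambda^{N-t}\to\Lambda^N$. Therefore the homology also
vanishes when $2t-d\geq N$. The remaining degrees lie in an open interval
of length $d$, and Lemma \ref{euler} gives the last statement.
\end{proof}

\begin{cor}\label{block}
If $d=2^a$ with $a\geq 0$ and $N=2d^2$, then $\eta(e_d)\leq 1/8$.
\end{cor}

\begin{proof}
For $d=1$ the homology is zero, since a linear substitution turns $e_1$
into a variable. For $d\geq 2$ the solutions of $\zeta^d=-1$ are
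$e^{\pi ij/d}$ with $j$ odd and $|j|<d$. Lemma \ref{symmetric},
(\ref{chibound}) and the inequality $\cos x\leq e^{-x^2/2}$ for
$|x|\leq\pi/2$ give
$$\eta(e_d)^2\leq\sum_{j\text{ odd},\,|j|<d}
\Bigl(\cos\frac{\pi j}{2d}\Bigr)^{2N}
\leq 2\sum_{j\geq 1\text{ odd}}e^{-\pi^2j^2/2}<0.015<\frac1{64}.
\qedhere$$
\end{proof}

To reach other degrees we multiply such forms. By Lemma \ref{rules}, each
multiplication loses at least half of $1-\eta$, and taking a sum of three
disjoint copies makes up for the loss. This triples the number of
variables. The total stays quadratic in $d$ because the number of
variables in Corollary \ref{block} grows by a factor of four from one
binary digit to the next.

\begin{propose}\label{alldegrees}
For every $d\geq1$ there is a form $g$ of degree $d$ in at most $24d^2$
variables with $\eta(g)\leq1/2$.
\end{propose}

\begin{proof}
Write $d=2^a+d'$ with $0\leq d'<2^a$. We show by induction on $d$ that
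$24\cdot4^a$ variables suffice. Corollary \ref{block} provides a form $e$
of degree $2^a$ in $2\cdot4^a$ variables with $\eta(e)\leq1/8$. If $d'=0$
we take $g=e$.

Otherwise there is, by induction, a form $g'$ of degree $d'$ in at most
$24\cdot4^{a-1}$ further variables with $\eta(g')\leq1/2$. Lemma
\ref{rules}(2) gives
$$1-\eta(eg')\geq\frac12\cdot\frac78\cdot\frac12=\frac7{32}.$$
Let $g$ be the sum of three copies of $eg'$ in disjoint sets of
variables. By Lemma \ref{rules}(1),
$\eta(g)\leq(25/32)^3<1/2$. The number of variables is at most
$3(2\cdot4^a+24\cdot4^{a-1})=24\cdot4^a$.
\end{proof}

For cubics one does better by letting the summands share variables.

\begin{propose}\label{cubic}
For all $m,s\geq1$ there is a cubic form $g$ in $2m+s$ variables with
$\eta(g)\leq(3/4)^m+2^{-s}$.
\end{propose}

\begin{proof}
Call the variables $u_1,v_1,\dots,u_m,v_m$ and $z_1,\dots,z_s$. Choose
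linear forms $l_1,\dots,l_m$ in the $z_i$ such that any $s$ or fewer of
them are independent. Put
$$w_j=u_jv_j,\qquad g=\sum_{j=1}^m l_jw_j .$$
As a module over $k[w_j]/(w_j^2)$, the algebra
$k[u_j,v_j]/(u_j^2,v_j^2)$ is the direct sum of a free module of rank one
and the two trivial modules $ku_j$ and $kv_j$. So $\Lambda$ is a direct
sum of $g$-stable subspaces. For each $J\subset\{1,\dots,m\}$ there are
$2^{m-|J|}$ copies of
$$k[z_1,\dots,z_s,\,w_j\ (j\in J)]/(z_i^2,w_j^2),$$
on which $g$ acts as $g_J=\sum_{j\in J}l_jw_j$. These copies together
account for the fraction $2^{-m}$ of $\dim\Lambda$.

Linear substitutions in the $z_i$ and in the $w_j$ turn $g_J$ into a sum
of $\min(|J|,s)$ products $zw$ in disjoint pairs of variables. Since
$\eta(zw)=1/2$, Lemma \ref{rules}(1) yields
$$\eta(g)=2^{-m}\sum_J2^{-\min(|J|,s)}
\leq2^{-m}\sum_J\bigl(2^{-|J|}+2^{-s}\bigr)=(3/4)^m+2^{-s}.\qedhere$$
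\end{proof}

\section{ACM bundles from Frobenius}

Set $N=n+1$. We regard the coordinate ring $S=k[x_1,\dots,x_N]$ of
$\PP^n$ as a subring of $T=k[y_1,\dots,y_N]$ through $x_i=y_i^2$. Then
$T$ is a free $S$-module of rank $2^N$. As an $S$-module we grade it by
$\frac12\mathbb Z$, placing the $y_i$ in degree $1/2$. If
$\mathfrak m=(x_1,\dots,x_N)$, then $T/\mathfrak mT=\Lambda_N$.

Given $f=\sum c_\alpha x^\alpha$ of degree $d$, put
$g=\sum\sqrt{c_\alpha}\,y^\alpha$. This is a form of degree $d$ in the
$y_i$, and $g^2=f$. We denote its image in $\Lambda_N$ by the same
letter. The hypersurface $Y$ of the introduction is $\{g=0\}$.

Let $R=S/(f)$ and $M=T/gT$. Multiplication by $g$ is an $S$-linear
endomorphism $Q$ of $T$ with $Q^2=f$. Thus $(Q,Q)$ is a graded matrix
factorization of $f$, and its cokernel $M$ is a maximal Cohen-Macaulay
$R$-module. The parts of $M$ in integral and in non-integral degrees are
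the modules of twisted global sections of $F_*\OO_Y$ and $F_*\OO_Y(1)$.
As $X$ is smooth, these sheaves and their direct summands are ACM
bundles.

\begin{propose}\label{rank}
The rank of $E_X$ is $\frac12h(g)=2^n\eta(g)$.
\end{propose}

\begin{proof}
From $(\det Q)^2=f^{2^N}$ we see that $M$ has rank $2^{N-1}$ over $R$.
A graded matrix factorization is a direct sum of $a$ copies of $(1,f)$,
$b$ copies of $(f,1)$, suitably shifted, and a factorization
$(\phi,\psi)$ with entries in $\mathfrak m$. The cokernel of $\phi$ has
no free summand \cite{Eisenbud}. Here $a$ and $b$ are the ranks modulo
$\mathfrak m$ of the first and second matrix. For $(Q,Q)$ both equal
$\rk g$. Hence
$$M\cong R^{\,\rk g}\oplus\operatorname{coker}\phi$$
up to shifts. Every line bundle on $X$ is a twist of $\OO_X$, because
$n\geq4$. So $E_X$ is the bundle defined by $\operatorname{coker}\phi$.
Its rank is $2^{N-1}-\rk g$, which equals $\frac12h(g)$ by (\ref{hrank}).
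\end{proof}

\begin{cor}\label{general}
Let $g_0\in\Lambda_{n+1}$ be any form of degree $d$. Then
$\rk E_X\leq2^n\eta(g_0)$ for a general hypersurface $X\subset\PP^n$ of
degree $d$.
\end{cor}

\begin{proof}
The forms $g\in T$ of degree $d$ in the $y_i$ with $\rk g\geq\rk g_0$ make
up a non-empty Zariski open set. The map $g\mapsto f$ squares the
coefficients, so it is a homeomorphism of the spaces of forms. The image
of this open set meets the dense open set of smooth hypersurfaces. On the
intersection, apply (\ref{hrank}) and Proposition \ref{rank}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main} (1)]
The inequalities follow from Proposition \ref{rank} and Lemma
\ref{euler}. Since $\lambda_d>0$, the bundle $E_X$ is non-zero. It has no
line bundle summand by construction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Let $q=\lfloor(n+1)/(24d^2)\rfloor$. There is room among the $n+1$
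variables for $q$ disjoint copies of the form in Proposition
\ref{alldegrees}. Their sum $g_0$ has $\eta(g_0)\leq2^{-q}$ by Lemma
\ref{rules}(1). Corollary \ref{general} gives $\rk E_X\leq2^{n-q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3a)]
Take $g_0=e_d$ in Corollary \ref{general}. By Lemma \ref{symmetric},
$\rk E_X\leq\frac12\chi(n+1,d)$, and part (1) turns this into an
equality. The estimate for $\chi(n+1,d)$ is (\ref{chibound}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3b)]
Let $N=n+1$ and $q=\lfloor N/29\rfloor$. If $q\geq1$, apply Proposition
\ref{cubic} with $m=12q$ and $s=5q$. Since $2^{-5}<(3/4)^{12}$, we obtain
a cubic $g_0$ with $\eta(g_0)\leq2(3/4)^{12q}$. If $q=0$, every cubic
satisfies this bound. Now $q>N/29-1$, so Corollary \ref{general} gives
$$\rk E_X\leq2^N(3/4)^{12q}\leq(4/3)^{12}\bigl(2\,(3/4)^{12/29}\bigr)^N .$$
Finally, $(4/3)^{12}<32$ and $2\,(3/4)^{12/29}<1.776$.
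\end{proof}

\end{document}
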